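\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{constr}[thm]{Construction}
\newcommand{\QED}{\hspace*{\fill}$\square$\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}

\begin{document}
\begin{center}
{\bf\Large Closing the Complements of Symplectic Divisors\\
and the Logarithmic\\ Bogomolov--Miyaoka--Yau Inequality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $D$ be a normal crossing symplectic divisor in a closed symplectic
4-manifold, each component of which has a homologically essential rim torus.
We show that finitely many copies of its complement can be assembled into a
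closed symplectic manifold whose Chern numbers are exactly the corresponding
multiples of the logarithmic Chern numbers.
Hence the symplectic Bogomolov--Miyaoka--Yau conjecture is equivalent to its
logarithmic version for such divisors.
The construction also gives a symplectic sum along two surfaces whose
self-intersection numbers cancel only modulo $12$.
\end{abstract}

\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

Complex surfaces of general type satisfy the Bogomolov--Miyaoka--Yau (BMY)
inequality $c_1^2\le 3c_2$. Sakai \cite{Sa} and Miyaoka \cite{My} extended it to
complements of divisors, and it is this logarithmic form which bounds the
canonical degree and the negativity of curves on a surface (see \cite{B}).
For symplectic manifolds the closed case is a well-known conjecture
(see \cite{Li}, \cite{FHP}).

\begin{conj}\label{conj}{\rm (Symplectic BMY inequality)\,
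A closed connected symplectic 4-manifold satisfies $c_1^2\le 3c_2$, unless it is
a sphere bundle over a surface of genus at least $2$ or a blow-up of one.}
\end{conj}

This article concerns the question whether the logarithmic inequality is a
stronger assertion in the symplectic category. For instance, could a symplectic
surface be more negative than Miyaoka's bound allows while
Conjecture~\ref{conj} remains true? We use the following terminology.

\begin{df}\label{df:adm}{\rm
A {\it symplectic divisor} in a closed connected symplectic 4-manifold
$(X,\omega)$ is a union $D=C_1\cup\dots\cup C_r$ of closed connected embedded
symplectic surfaces which meet transversely and positively, with no three
through one point. The intersection points are called {\it nodes}.
With $K$ the canonical class and $U=X\setminus D$, the {\it logarithmic Chern
numbers} are
$$\bar c_1^{\,2}=(K+D)^2,\qquad \bar c_2=\chi(U).$$
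The {\it rim torus} $T_\gamma\subset U$ of a simple closed curve
$\gamma\subset C_i$ avoiding the nodes is the normal circle bundle of $C_i$
over $\gamma$. We call $D$ {\it admissible} if every component contains a curve
$\gamma$ with $[T_\gamma]\ne0$ in $H_2(U;\R)$.}
\end{df}

\begin{rem}{\rm
If $b_1(X)=0$, admissibility only excludes spheres which lie on no cycle of the
dual graph (Proposition~\ref{prop:adm}). Some condition is needed, because a
line in ${\mathbb C}P^2$ has $\bar c_1^{\,2}=4$ and $\bar c_2=1$.}
\end{rem}

The classical passage from open to closed surfaces is by coverings branched to
high order along $D$, as in Hirzebruch's work \cite{H}. It recovers the
logarithmic Chern numbers only in the limit, and it is unavailable when $U$ is
simply connected. Gompf's sum \cite{G} needs no hypothesis on $\pi_1(U)$, but it
requires opposite normal bundles.

We show that for every admissible divisor a multiple of
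$(\bar c_1^{\,2},\bar c_2)$ is realized exactly by a closed symplectic manifold
built from copies of $U$ (Theorem~\ref{thm:main}). So the question above has a
negative answer for admissible divisors: one violation of the logarithmic
inequality would disprove Conjecture~\ref{conj} (Corollary~\ref{cor:main}).
We neither prove nor disprove the conjecture itself. The constructions are
unconditional, whereas the inequalities deduced from them depend on it.

Section~\ref{sec:div} gives normal forms near a divisor, and
Section~\ref{sec:tb} recalls how to fill torus bundles. The main construction
is in Section~\ref{sec:main}. After a small perturbation of $\omega$, one rim
torus of each component is symplectic. We glue the copies of $U$ to each other
away from these tori. The mismatch of the normal bundles then becomes the
monodromy of the remaining boundary, which is filled by a flat torus bundle.
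Section~\ref{sec:sum} derives an extension of Gompf's sum, and
Section~\ref{sec:other} gives two applications.

Several ingredients come from earlier work. Mitsumatsu \cite{Mi} perturbed a
symplectic form by a class which is non-zero on the fiber of a boundary torus
bundle, in order to glue Milnor fibers along their boundaries.
Niederkr\"uger and Wendl \cite{NW} attached toroidal handles to weak fillings
along pre-Lagrangian tori. Our treatment of the nodes is the $4$-fold sum of
McDuff and Symington \cite{MS}. Filling a mapping torus by means of commutators
follows Eliashberg \cite{E} and Kotschick and Morita \cite{KM}. Smooth gluings
of torus bundles to complex hyperbolic cusps appear in \cite{Hi}.

\section{Symplectic divisors and their neighborhoods}\label{sec:div}

Homology and cohomology have real coefficients.

\subsection{Rim tori}

A curve $\gamma$ as in Definition~\ref{df:adm} determines a class
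$\xi_\gamma\in H^1(D)$, which counts the intersections of loops with $\gamma$.

\begin{prop}\label{prop:adm}{\rm
$[T_\gamma]\neq0$ in $H_2(U)$ if and only if $\xi_\gamma$ is not in the image of
$H^1(X)\to H^1(D)$. In particular:
\begin{itemize}
\item[(1)] A single surface $C$ is admissible if and only if $H_1(C)\to H_1(X)$
is not injective.
\item[(2)] If $b_1(X)=0$, then $D$ is admissible if and only if each component
has positive genus or lies on a cycle of the dual graph.
\end{itemize}}
\end{prop}

\noindent{\bf Proof}.
In the exact sequence $H_3(X)\to H_3(X,U)\to H_2(U)$, duality identifies the
first map with $H^1(X)\to H^1(D)$. The normal disc bundle over $\gamma$
corresponds to $\pm\xi_\gamma$, and its boundary is $T_\gamma$. This proves the
first assertion. Now (1) holds because the classes $\xi_\gamma$ span $H^1(C)$.
Finally (2) holds because $\xi_\gamma\ne0$ exactly when $\gamma$ does not
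separate the connected component of $D$ containing it.
\QED

\subsection{A model of the neighborhood}\label{subsec:model}

By \cite[Lemma 2.3]{G}, after an isotopy of $D$ supported arbitrarily near the
nodes, its components are $\omega$-orthogonal. The symplectic germ of $X$ along
such a divisor is determined by the dual graph and by the genera, areas and
self-intersection numbers of the components (see \cite{GS}). We may therefore
use the following model for a neighborhood $N$ of $D$.

\begin{constr}\label{constr:model}{\rm
Fix a simple closed curve $\gamma_i\subset C_i$ avoiding the nodes. Take
coordinates $(u,\varphi)\in(-3b,3b)\times S^1$ around it in which the area form
$\omega_i$ of $C_i$ is $du\wedge d\varphi$. Put
$$\Sigma_i=C_i\setminus\{|u|\le b\},\qquad
\Sigma_i'=C_i\setminus\{|u|\le 2b\}.$$
Let $\Delta=\{I<\varepsilon_0\}$ be a small disc with action-angle coordinates
$(I,\theta)$. For an integer $k_i$ with $|k_i|\varepsilon_0<b$, consider
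\begin{align*}
A_i&=\Sigma_i\times\Delta, & \omega&=\omega_i+dI\wedge d\theta,\\
B_i&=\{-3b<u,\ u+k_iI<3b\}\subset\R\times S^1\times\Delta, &
\omega&=du\wedge d\varphi+dI\wedge d\theta .
\end{align*}
Attach the part $\{u<-b\}$ of $B_i$ to $A_i$ by the identity. Attach the part
$\{u+k_iI>b\}$ by the symplectic map
\begin{equation}\label{eq:twist}
(u,\varphi,I,\theta)\longmapsto(u+k_iI,\ \varphi,\ I,\ \theta-k_i\varphi).
\end{equation}
The result $N_i$ is a disc bundle over $C_i$, and we choose $k_i=\pm C_i^2$ so
that its Euler number is $C_i^2$. Finally, $N$ is obtained by plumbing the $N_i$
along a copy of $\Delta\times\Delta$ at each node, away from the $B_i$.}
\end{constr}

Rotation of $\theta$ is a Hamiltonian circle action on $N_i$, whose moment map
we denote by $I_i$. At a node of $C_i\cap C_j$ we have
$\omega=dI_i\wedge d\theta_i+dI_j\wedge d\theta_j$. On $B_i$ the circle is part
of the torus which translates $(\varphi,\theta)$.

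\begin{prop}\label{prop:kappa}{\rm
After shrinking $N$, every class in $H^2(U)$ is represented by a closed form
$\kappa$ with the following properties.
\begin{itemize}
\item[(a)] On $(\Sigma_i'\times\Delta)\setminus D$ we have
$\kappa=\beta_i\wedge d\theta$, where $\beta_i$ is a closed 1-form on
$\Sigma_i'$ minus the nodes.
\item[(b)] On each plumbing region, $\kappa$ is a constant multiple of
$d\theta_i\wedge d\theta_j$.
\item[(c)] On $B_i\setminus D$ the form $\kappa$ is invariant under the torus.
\end{itemize}}
\end{prop}

\noindent{\bf Proof}.
Since $\Sigma_i$ has no closed component, the restriction of the class to
$A_i\setminus D$ is $[\beta_i\wedge d\theta]$ for a closed 1-form $\beta_i$.
Adding an exact form, we make $\beta_i$ a constant multiple of the angular form
on the two collars $\{b<|u|<3b\}$ and on the punctured plumbing discs.
On $B_i\setminus D$ the class is represented by a constant multiple of
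$d\varphi\wedge d\theta$. On each overlap the two representatives are multiples
of the same constant form and have the same period. So they agree, and define
a closed form $\kappa_1$ on $N\setminus D$ satisfying (a)--(c).

The sets $A_i\setminus D$ and $B_i\setminus D$ have no triple overlaps. By the
Mayer--Vietoris sequence, the given class differs from $[\kappa_1]$ by an
element coming from $H^1$ of the overlaps.

An overlap of $A_i$ and $B_i$ contributes the classes of
\begin{equation}\label{eq:MV}
d\rho(u)\wedge d\varphi\qquad\text{and}\qquad d\rho(u)\wedge d\theta,
\end{equation}
written in the coordinates of $A_i$, where $\rho$ is a step function varying
only in $b<|u|<2b$. At a node, the class $[d\theta_j]$ contributes the pull-back
to $A_i$ of a 2-form on $\Sigma_i$ supported in an annulus surrounding the
plumbing disc. The same holds with $i$ and $j$ exchanged. Every component of
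$\Sigma_i$ contains a collar. Hence this 2-form differs from a multiple of the
first form in (\ref{eq:MV}) by the differential of a 1-form compactly supported
away from the plumbing discs.

Thus the class is represented on $N\setminus D$ by $\kappa_1$ plus a linear
combination of the forms (\ref{eq:MV}), and this sum still satisfies (a)--(c).
It differs from a global representative by an exact form. Cutting off a
primitive near the frontier of $N$ completes the proof.
\QED

\section{Torus bundles as boundaries}\label{sec:tb}

Let $\A=T^2\rtimes SL(2,\Z)$ be the group of orientation preserving affine maps
of $T^2$. Every translation is the commutator of $-1$ with another translation.
So the abelianization of $\A$ is that of $SL(2,\Z)$, namely
$$\mathrm{ab}:\A\to\Z/12,\qquad
\mathrm{ab}\begin{pmatrix}1&1\\0&1\end{pmatrix}=1 .$$

We call a boundary component $Y$ of a symplectic 4-manifold {\it affine} if a
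collar of $Y$ is a torus bundle over an annulus with affine transition maps, on
which the symplectic form is invariant under the fiber translations and
non-degenerate on the fibers. The form orients the fibers, and the boundary
orientation of $Y$ then orients the base circle. The characteristic line field
of $Y$ is transverse to the fibers and invariant under translations. Its return
map is therefore an element of $\A$, which we call the {\it monodromy}.

\begin{prop}\label{prop:fill}{\rm
Let $Y_1,\dots,Y_l$ be affine boundary components of a symplectic 4-manifold
$Z$, all with the same fiber area. Assume that their monodromies satisfy
$\sum\mathrm{ab}(g_j)=0$. Then $Y_1\cup\dots\cup Y_l$ can be capped off
symplectically by a torus bundle $V$ over a compact connected surface.
The fibers of $V$ are symplectic, and the symplectic form is invariant under
the fiber translations in a neighborhood of $V$.}
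\end{prop}

\noindent{\bf Proof}.
The product of the $g_j^{-1}$ is a product of commutators. So there is a flat
bundle $\pi:V\to S$ with fiber $T^2$ and structure group $\A$, over a connected
oriented surface with $l$ boundary circles, whose boundary holonomies are the
$g_j^{-1}$. The constant area form of the fiber extends to a closed form $\Omega$
whose kernel is the horizontal distribution. For an area form $\sigma$ on $S$,
the form $\Omega+\pi^*\sigma$ is symplectic.

The boundary of $V$ with its induced 2-form is the union of the $Y_j$ with their
induced 2-forms and the opposite orientations. By the uniqueness of
neighborhoods of coisotropic submanifolds \cite{Go}, the two symplectic forms
glue. In the Moser argument which gives this uniqueness we choose translation
invariant collars and primitives. The gluing then commutes with the fiber
translations.
\QED

\section{Closing the complement of a divisor}\label{sec:main}

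\begin{thm}\label{thm:main}{\rm
Let $D\subset(X,\omega)$ be an admissible symplectic divisor with $r\ge1$
components, and put $m=6\cdot2^r$. Let $Q\subset X\setminus D$ be compact.
Then there is a closed connected symplectic 4-manifold $M$ with the following
properties.
\begin{itemize}
\item[(1)] $M$ contains $m$ disjoint copies of $Q$, on which its symplectic form
may be taken arbitrarily $C^\infty$-close to $\omega$.
\item[(2)] $M$ contains a symplectic torus of self-intersection zero.
\item[(3)] $c_1^2(M)=m\,(K+D)^2$ and $c_2(M)=m\,\chi(X\setminus D)$.
\end{itemize}}
\end{thm}

\begin{rem}{\rm
Nothing is assumed about the self-intersection numbers of the components, about
convexity of the end of $X\setminus D$, or about its fundamental group.}
\end{rem}

\begin{cor}\label{cor:main}{\rm
Conjecture~\ref{conj} implies
\begin{equation}\label{eq:log}
(K+D)^2\le3\,\chi(X\setminus D)
\end{equation}
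for every non-empty admissible divisor in every closed connected symplectic
4-manifold. Hence it is equivalent to its logarithmic extension, in which
$D$ may be empty or admissible.}
\end{cor}

\noindent{\bf Proof} of Corollary \ref{cor:main}.
By (3) it suffices to see that $M$ is not one of the exceptions in
Conjecture~\ref{conj}. Suppose that it is, and let $F$ be the class of a sphere
fiber. The torus $T$ of (2) maps with degree zero to a surface of genus at
least $2$, so $T\cdot F=0$. Since $b^+(M)=1$ and $T^2=F^2=0$, the non-zero class
$T$ is a real multiple of $F$. But adjunction gives $K_M\cdot T=0$ and
$K_M\cdot F=-2$, a contradiction.
\QED

\noindent{\bf Proof} of Theorem \ref{thm:main}.
The first three steps construct $M$, and the fourth computes its Chern numbers.
\medskip

\noindent\underline{Step 1}.
Choose $\gamma_i\subset C_i$ with $[T_{\gamma_i}]\ne0$, and use these curves in
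Construction~\ref{constr:model}, with $N$ disjoint from $Q$. A real vector space
is not a finite union of hyperplanes, so some class in $H^2(U)$ is non-zero on
every $T_{\gamma_i}$. Represent it by a form $\kappa$ as in
Proposition~\ref{prop:kappa}.

Fix $0<\varepsilon<\varepsilon_0/4$ and put
$$X_0=X\setminus\bigcup_i\{I_i<\varepsilon\}.$$
This is a compact connected manifold with corners, homotopy equivalent to $U$.
For small $\delta>0$ both forms $\omega\pm\delta\kappa$ are symplectic on $X_0$.

The torus orbits in $B_i\setminus D$ are $\omega$-Lagrangian and isotopic to
$T_{\gamma_i}$. On each of them $\kappa$ is a constant form with non-zero
integral. Hence they are symplectic for $\omega\pm\delta\kappa$.

The face $\{I_i=\varepsilon\}$ of $X_0$ is the disjoint union of its part $F_i$
over $\Sigma_i'$ and a compact part $S_i\cong T^2\times[0,1]$ contained in
$B_i$. Let $X_0^\circ=X_0\setminus\bigcup S_i$.
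\medskip

\noindent\underline{Step 2}.
For each $a=(a_1,\dots,a_r)\in\{\pm1\}^r$ take a copy $X_a$ of $X_0^\circ$ with
the symplectic form
$$\omega_a=\omega+a_1\cdots a_r\,\delta\kappa .$$
Whenever $a$ and $a'$ differ only in the $i$-th entry, glue $X_a$ to $X_{a'}$
along $F_i$ by $(x,\theta)\mapsto(x,-\theta)$. Call the result $Z^\circ$.

Near $F_i$ in $X_a$ we use the coordinates
$$p_i=a_i(I_i-\varepsilon),\qquad\vartheta_i=a_i\theta_i .$$
Away from the corners, $(x,p_i,\vartheta_i)$ is a chart across the seam. On both
sides of it, Proposition~\ref{prop:kappa}\,(a) gives
$$\omega_a=\omega_i+dp_i\wedge d\vartheta_i
+\delta\Bigl(\prod_{h\ne i}a_h\Bigr)\beta_i\wedge d\vartheta_i .$$
At a corner coming from a node of $C_i\cap C_j$, four copies meet. They fill the
four quadrants of the chart $(p_i,\vartheta_i,p_j,\vartheta_j)$. By (b), for a
constant $c$, the form on each quadrant is
$$dp_i\wedge d\vartheta_i+dp_j\wedge d\vartheta_j
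+\delta c\Bigl(\prod_{h\ne i,j}a_h\Bigr)d\vartheta_i\wedge d\vartheta_j .$$
Therefore $Z^\circ$ is a connected symplectic manifold without boundary.
It is non-compact only because the sets $S_i$ were deleted.
\medskip

\noindent\underline{Step 3}.
There is one end of $Z^\circ$ for each $i$ and each pair $a,a'$ differing only
in the $i$-th entry. Near $S_i$, each of $X_a$ and $X_{a'}$ is the product of
$T^2$ with a half-disc in the $(u,I)$-plane, from whose diameter a closed middle
segment has been removed. The two half-discs are glued along the two remaining
parts of their diameters, and so form an open annulus.

The fibers are identified by $(\varphi,\theta)\mapsto(\varphi,-\theta)$ over one
seam. By (\ref{eq:twist}) they are identified by
$(\varphi,\theta)\mapsto(\varphi,2k_i\varphi-\theta)$ over the other. So the end
is a torus bundle over the annulus, with linear monodromy conjugate to
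\begin{equation}\label{eq:mono}
\begin{pmatrix}1&\pm2k_i\\0&1\end{pmatrix}.
\end{equation}
The symplectic form is translation invariant by
Proposition~\ref{prop:kappa}\,(c), and it is non-degenerate on the fibers by
Step~1.

Cut off each end along the preimage of a smooth core circle of its annulus,
chosen inside $\{I_i<2\varepsilon\}$. We obtain a compact connected symplectic
manifold $Z$ whose boundary components are all affine. By (\ref{eq:mono}), the
monodromy $g$ of each of them satisfies $6\,\mathrm{ab}(g)=0$.

Take six copies of $Z$. For each boundary component of $Z$, cap off its six
copies together by Proposition~\ref{prop:fill}. The result $M$ is closed,
connected and symplectic. It has property (1) because $\delta$ is as small as we
wish, and a fiber of a cap gives (2).
\medskip

\noindent\underline{Step 4}.
The caps, the seams and their intersections are all fibered by circles or tori.
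Hence $c_2(M)=\chi(M)=m\,\chi(U)$.

For $c_1^2$ we use the vanishing of characteristic forms along local torus
actions, as in \cite{CG}. Let $G\subset M$ be the union of the caps and of all
points coming from $N$. Thus $M\setminus G$ consists of $m$ copies of
$X\setminus N$.

On $N$ we consider the circle actions on the $N_i$. They induce local circle
actions on $G$, since the gluing only inverts them. On a small neighborhood of
the caps we also consider the fiber translations. On both $N$ and $G$ these
local actions commute, preserve the symplectic form, and extend to slightly
larger open sets on which they still commute. So there are invariant partitions
of unity, invariant metrics, and invariant compatible almost complex structures.

Suppose that the actions lift to a Hermitian line bundle. Call a unitary
connection {\it basic} if it is invariant and the lifted orbits are horizontal.
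We need two facts.
\begin{itemize}
\item[(i)] The curvature $R$ of a basic connection is annihilated by the
generators of the actions. In dimension four this forces $R\wedge R=0$.
\item[(ii)] Basic connections exist if every stabilizer acts trivially on the
fiber of the line bundle. Indeed, there are then invariant frames near each
orbit. Their trivial connections are basic, and so is a convex combination of
basic connections with invariant coefficients.
\end{itemize}

Choose an $\omega$-compatible $J$ on $X$ which is invariant on $N$. Let
$\mathcal O(D)$ be the smooth line bundle defined by the local equations
$\sqrt{I}\,e^{\sqrt{-1}\,\theta}$ of the components. Lift the actions to it so
that its canonical section is invariant, and put $L=K_X\otimes\mathcal O(D)$.
Along $C_i$ the $i$-th circle acts on the fibers of $K_X$ and of $\mathcal O(D)$
with opposite weights, so it acts trivially on those of $L$. By (ii), $L$ has a
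connection $\nabla$ which is basic on $N$. Writing $c_1(\nabla)$ for its Chern
form, we get from (i)
\begin{equation}\label{eq:X}
(K+D)^2=\int_{X\setminus N}c_1(\nabla)^2 .
\end{equation}
The canonical section identifies $L|_U$ equivariantly with $K_X|_U$.

Take $\delta$ so small that $J$ is tamed by $\omega\pm\delta\kappa$ on $X_0$.
Choose a tamed almost complex structure on $M$ which is invariant on $G$ and
equals $J$ on each copy of $X\setminus\bigcup\{I_i<3\varepsilon\}$. It is
obtained by interpolating between $J$ and an invariant compatible structure,
using the convex set of Cayley transforms of tamed structures.

The actions on $G$ are free, so $K_M|_G$ has a basic connection $\nabla'$.
Let $\lambda:M\to[0,1]$ be a product of cut-off functions of the $I_i$, equal to
$1$ near $M\setminus G$ and supported in the copies of
$X\setminus\bigcup\{I_i\le3\varepsilon\}$. Then
$\lambda\nabla+(1-\lambda)\nabla'$ is a connection on $K_M$. It is basic on $G$
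and equals $\nabla$ elsewhere. By (i) and (\ref{eq:X}),
$$c_1^2(M)=m\int_{X\setminus N}c_1(\nabla)^2=m\,(K+D)^2 .$$
\QED

\begin{rem}{\rm
Both sides of (\ref{eq:log}) are multiplicative under finite coverings of $X$.
So in Corollary~\ref{cor:main} it is enough that the preimage of $D$ in some
finite covering be admissible.}
\end{rem}

\section{A symplectic sum with unequal normal bundles}\label{sec:sum}

For smooth divisors the two sides of a seam need not be copies of one manifold.

\begin{thm}\label{thm:sum}{\rm
For $i=1,2$, let $C_i$ be a connected symplectic surface in a closed connected
symplectic 4-manifold $X_i$. Assume that the two surfaces have the same genus
$g$ and the same area, that neither map $H_1(C_i)\to H_1(X_i)$ is injective, and
that
$$e=C_1^2+C_2^2\equiv0\pmod{12}.$$
Then the exteriors of $C_1$ and $C_2$, together with one torus bundle over a
surface with boundary, can be glued to a closed symplectic manifold $M$ with
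\begin{align*}
c_1^2(M)&=c_1^2(X_1)+c_1^2(X_2)+8(g-1)-e,\\
c_2(M)&=c_2(X_1)+c_2(X_2)+4(g-1).
\end{align*}
On given compact subsets of $X_i\setminus C_i$ its symplectic form may be taken
arbitrarily close to the original one.}
\end{thm}

\noindent{\bf Proof}.
Consider the residue sequence
$$H^2(X_i\setminus C_i)\to H^1(C_i)\to H^3(X_i).$$
Its second map is Poincar\'e dual to $H_1(C_i)\to H_1(X_i)$, so its kernel
contains a primitive integral class. Orientation preserving diffeomorphisms of a
surface act transitively on such classes. By Moser's theorem we may therefore
identify $C_1$ with $C_2$, preserving area, so that both kernels contain the same
primitive class $\beta$.

Choose a simple closed curve $\gamma$ with $\beta(\gamma)=1$, and use the same
$\gamma$ and $\Sigma$ in the two models. Take classes with residues $\beta$ and
$-\beta$. In the proof of Proposition~\ref{prop:kappa} we may use opposite
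1-forms for them. This gives representatives with $\kappa_2=-\kappa_1$ over
$\Sigma'$.

Glue the two exteriors, perturbed by $\delta\kappa_1$ and $\delta\kappa_2$, as in
Step~2 above. Exactly one end remains. By (\ref{eq:twist}), going once around
it changes $\theta$ by $\pm(k_1+k_2)\varphi=\pm e\varphi$. Hence its monodromy
lies in the kernel of $\mathrm{ab}$, and Proposition~\ref{prop:fill} caps it off.

By the argument of Step~4, the Chern numbers of $M$ are the sums of the
logarithmic Chern numbers of the two pairs. By adjunction these are
$$(K+C_i)^2=c_1^2(X_i)+4(g-1)-C_i^2,\qquad
\chi(X_i\setminus C_i)=c_2(X_i)+2(g-1).$$
\QED

\begin{rem}{\rm
For $e=0$ these are the Chern numbers of Gompf's sum. The congruence is
necessary, since $c_1^2+c_2\equiv0\pmod{12}$ on every closed almost complex
4-manifold.

The hypothesis on $H_1$ cannot be dropped either. Let both $X_i$ be the ruled
surface over an elliptic curve with two disjoint sections of squares $\pm6$, and
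let $C_i$ be the negative section. Then $M$ would contain a symplectic torus of
square $6$, so it would be rational or ruled by \cite{Liu}. This is incompatible
with $(c_1^2,c_2)=(12,0)$.}
\end{rem}

\section{Other applications}\label{sec:other}

\subsection{Negativity of symplectic surfaces}

For curves on algebraic surfaces, the following bound is the usual source of
bounded negativity in fixed genus (see \cite{My}, \cite{B}).

\begin{cor}\label{cor:neg}{\rm
Assume Conjecture~\ref{conj}. Let $C\subset X$ be a connected symplectic surface
of genus $g$ such that $H_1(C)\to H_1(X)$ is not injective, as happens whenever
$2g>b_1(X)$. Then
$$K\cdot C\le4(g-1)+3c_2(X)-c_1^2(X),$$
or equivalently
$$-C^2\le2(g-1)+3c_2(X)-c_1^2(X).$$}
\end{cor}

\noindent{\bf Proof}.
The surface is admissible by Proposition~\ref{prop:adm}. Substitute
$(K+C)^2=c_1^2(X)+K\cdot C+2g-2$ and $\chi(X\setminus C)=c_2(X)+2g-2$ in
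(\ref{eq:log}).
\QED

Thus a single symplectic torus of square less than $c_1^2(X)-3c_2(X)$ in a
simply connected $X$ would disprove the conjecture.

\subsection{Arrangements of tori}

For elliptic curves on abelian surfaces the next inequality is known, and it is
attained by Hirzebruch's arrangement (see \cite{H}, \cite{R}).

\begin{cor}{\rm
Consider finitely many affine symplectic 2-tori in a linear symplectic 4-torus,
three of which are pairwise transverse and intersecting. Suppose that near each
intersection point $p$ they are symplectomorphic to $m_p$ distinct complex lines
through the origin of ${\mathbb C}^2$. If Conjecture~\ref{conj} holds, the
average of the multiplicities $m_p$ is at most $4$.}
\end{cor}

\noindent{\bf Proof}.
Blow up all $n$ intersection points, and let $D$ be the union of the proper
transforms, which are disjoint tori. For each component there are two others
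which together span $H_1$ of the 4-torus. So no non-zero class in $H^1(D)$
supported on one component extends to the blow-up, and $D$ is admissible by
Proposition~\ref{prop:adm}. We have $\bar c_2=n$, $K^2=-n$ and
$K\cdot D=-D^2=\sum m_p$. Hence (\ref{eq:log}) reads $\sum m_p-n\le3n$.
\QED

\end{document}
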